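# A short proof of the Halla–Hohage theorem on the damped Galbrun equation, and well-posedness for all subsonic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halla and Hohage proved that the damped time-harmonic equations of stellar oscillations are weakly T-coercive, and hence well posed, if the Mach number is less than $\cos\theta$. The angle $\theta$ depends on the frequency and the coefficients. We derive their theorem from one short estimate. The same estimate proves well-posedness directly from the classical Helmholtz projection and the Lax–Milgram lemma. This second argument works for every Mach number less than $1$, which is the optimal bound.

## 1. Setting and results

### The problem

Let $D\subset\mathbb R^3$ be a bounded domain that is convex or of class $C^{1,1}$, with outer normal $\nu$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of complex $L^2(D)$. Inner products are conjugate-linear in the second argument, and matrices carry the Frobenius norm. As in [1], all coefficients are real and we assume:

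- $\omega\neq0$, $\Omega\in\mathbb R^3$ and $G>0$ are constants;
- $c,\rho\in W^{1,\infty}(D)$ and $\gamma\in L^\infty(D)$ have positive lower bounds;
- $p,\phi\in W^{2,\infty}(D)$;
- $b\in L^\infty(D)^3$ and $\operatorname{div}(\rho b)\in L^2(D)$.

The Mach number is $m=\|b/c\|_{L^\infty}$. The derivative $\partial_b=b\cdot\nabla$ is defined on $L^2$ by $\rho\,\partial_bu_j=\operatorname{div}(\rho b\,u_j)-\operatorname{div}(\rho b)u_j$, which agrees with the usual definition on $H^1$. Put

$$
\begin{aligned}
X&=\{u\in L^2(D)^3:\ \operatorname{div}u\in L^2,\ \partial_bu\in L^2,\ \nu\cdot u=0\text{ on }\partial D\},\\
Y&=\{\psi\in H^1_{\rm loc}(\mathbb R^3):\ \nabla\psi\in L^2(\mathbb R^3)^3,\ \textstyle\int_D\psi=0\},
\end{aligned}
$$

with norms

$$
\|u\|_X^2=\|u\|^2+\|\operatorname{div}u\|^2+\|\partial_bu\|^2,\qquad \|\psi\|_Y=\|\nabla\psi\|_{L^2(\mathbb R^3)}.
$$

The condition $\int_D\psi=0$ only fixes an additive constant. The space $X$ is complete because its norm is the graph norm of a closed operator, and $Y$ is complete by Poincaré's inequality.

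Let $H=X\times Y$ and $Lu=\omega u+i\partial_bu+i\Omega\times u$. For $U=(u,\psi)$ and $U'=(u',\psi')$ in $H$, the form of the equations of stellar oscillations is

$$
a(U,U')=a_0(u,u')-\langle\nabla\psi,\rho u'\rangle-\langle\rho u,\nabla\psi'\rangle+\tfrac1{4\pi G}\langle\psi,\psi'\rangle_Y, \tag{1}
$$

where

$$
\begin{aligned}
a_0(u,u')={}&\langle c^2\rho\operatorname{div}u,\operatorname{div}u'\rangle+\langle\operatorname{div}u,\nabla p\cdot u'\rangle+\langle\nabla p\cdot u,\operatorname{div}u'\rangle\\
&+\langle(\operatorname{Hess}p-\rho\operatorname{Hess}\phi)u,u'\rangle-\langle\rho Lu,Lu'\rangle-i\omega\langle\gamma\rho u,u'\rangle .
\end{aligned}
$$

Define the bounded operator $A$ on $H$ by $\langle AU,U'\rangle_H=a(U,U')$. For Galbrun's equation and the Cowling approximation, omit $\psi$ throughout.

An operator $B$ is *coercive* if $|\langle BU,U\rangle_H|\ge\delta\|U\|_H^2$ for some $\delta>0$ and all $U$. Given a bounded bijection $R$, the operator $A$ is *weakly $R$-coercive* if $R^*A$ is the sum of a coercive and a compact operator.

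Following [1], set

$$
\eta=c\sqrt\rho,\qquad du=\operatorname{div}u+\eta^{-2}\nabla p\cdot u,
$$

$$
M=i\omega\gamma\rho I-\operatorname{Hess}p+\rho\operatorname{Hess}\phi+\eta^{-2}\nabla p\,\nabla p^{\top}.
$$

Completing the square gives

$$
a_0(u,u')=\langle\eta^2du,du'\rangle-\langle\rho Lu,Lu'\rangle-\langle Mu,u'\rangle. \tag{2}
$$

For unit vectors $\xi\in\mathbb C^3$, the numbers $\xi^*M(x)\xi$ are uniformly bounded and have imaginary part $\omega\gamma\rho$. Hence

$$
\theta:=\max\Big\{0,\ \operatorname*{ess\,sup}_{x\in D}\ \sup_{|\xi|=1}|\arg(\xi^*M(x)\xi)|-\frac\pi2\Big\}<\frac\pi2 .
$$

Finally, let

$$
N=\{v\in\nabla H^1(D):\ \operatorname{div}v\in L^2,\ \nu\cdot v=0\text{ on }\partial D\}.
$$

### The known result

**Theorem 1** (Halla and Hohage [1, Theorem 3.11]). *There is a decomposition $X=V\oplus W\oplus Z$ into closed subspaces with*

$$
V\subset N,\qquad W=\{u\in X:du=0\},\qquad \dim Z<\infty .
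$$

*For any such decomposition, let $P_V,P_W,P_Z$ be the associated projections and let $T=P_V-P_W+P_Z$. Suppose that $m^2<1/(1+\tan^2\theta)$, that is, $m<\cos\theta$. Then there is $\sigma\in\mathbb C$ with $|\sigma|=1$ such that $A$ is weakly $T^\sigma$-coercive, where $T^\sigma(u,\psi)=(\bar\sigma Tu,\psi)$.*

In [1] this is stated for one particular decomposition with these properties, and convex domains are also assumed to be piecewise $C^{1,1}$. Well-posedness is deduced there from the Fredholm alternative and an injectivity lemma.

The proof in [1] expands both arguments of the form in their $V$, $W$ and $Z$ components. It sorts the resulting terms into a coercive and a compact part, tunes three small parameters, and then passes from $a_0$ to $a$.

Later work treats unbounded domains [2] and, for $a_0$ with compactly supported Lipschitz flows, finite element methods [3, 4, 5]. The latter papers also rely on weak T-coercivity, and the 2026 paper [5] quotes [1, Theorem 3.11] for well-posedness. I know of no earlier simplification of the proof of the full theorem, and of no result removing $\theta$.

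### What is new

First, we prove Theorem 1 from a single estimate, Lemma 4 below. We write the test function as $2v-u$ and never decompose the first argument of the form. The expansion into components disappears, and the condition $m<\cos\theta$ comes from one application of the Cauchy–Schwarz inequality.

Second, the same estimate gives a stronger well-posedness theorem with a shorter proof. Let $P$ be the classical Helmholtz projection, that is, the $L^2$-orthogonal projection onto the closed subspace $\nabla H^1(D)$. Put $S(u,\psi)=(2Pu-u,\psi)$.

**Theorem 2.** *Suppose only that $m<1$. For every sufficiently large $\lambda>0$, the operator $R=S-i\lambda\omega I$ is a bounded bijection of $H$, and there is $\delta>0$ such that*

$$
\operatorname{Re}a(U,RU)\ge\delta\|U\|_H^2\qquad\text{for all }U\in H .
$$

*Consequently $A$ is bijective and $\|A^{-1}\|\le\|R\|/\delta$.*

The proof of Theorem 2 is independent of Theorem 1. It uses no generalized Helmholtz decomposition, Fredholm theory or numerical ranges. The gain can be large: if the Hermitian part of $M$ has a negative eigenvalue on a set of positive measure, then $\cos\theta\to0$ as $\omega\to0$ or $\|\gamma\|_{L^\infty}\to0$.

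**Credit.** Flipping the sign of one Helmholtz component is a device from Maxwell theory [6]. The identity (2), the application of Gaffney's inequality to $\eta v$, and the integration by parts in the gravitational coupling come from [1]. Using the imaginary part of a damped form to control the $L^2$ norm is familiar from the Helmholtz equation with absorption; see for example [7].

## 2. The estimate

Below, $C$ denotes constants that depend on the data and on the chosen decomposition, but not on the functions being estimated. The symbol $O(t)$ denotes a quantity of modulus at most $Ct$.

Apart from textbook functional analysis and Sobolev theory, we use one classical result, on which [1] also relies.

**Gaffney's inequality.** *If $h,\operatorname{div}h,\operatorname{curl}h\in L^2(D)$ and $\nu\cdot h=0$ on $\partial D$, then $h\in H^1(D)^3$ and*

$$
\|\nabla h\|^2\le\|\operatorname{div}h\|^2+\|\operatorname{curl}h\|^2+C\|h\|\,\|h\|_{H^1}. \tag{3}
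$$

For convex $D$ this holds with $C=0$; see [8, Theorem 2.17], stated in this form in [9, Section 3]. For $C^{1,1}$ domains see [8, Theorem 2.9 and Lemma 2.11]. There the extra term is a boundary integral involving the bounded curvature of $\partial D$. It is at most $C\|h\|_{L^2(\partial D)}^2\le C\|h\|\|h\|_{H^1}$ by the trace inequality [10, Theorem 1.5.1.10].

**Lemma 3.** *Every $v\in N$ lies in $H^1(D)^3$, hence in $X$, and satisfies*

$$
\|v\|_{H^1}\le C(\|\operatorname{div}v\|+\|v\|),\qquad
\|\eta\nabla v\|^2\le\|\eta\operatorname{div}v\|^2+C\|v\|\,\|v\|_{H^1}.
$$

*Proof.* We have $\operatorname{curl}v=0$. Taking $h=v$ in (3) and using Young's inequality gives the first bound.

For the second, take $h=\eta v$. Since $\eta$ is Lipschitz, the functions $\nabla h-\eta\nabla v$, $\operatorname{div}h-\eta\operatorname{div}v$ and $\operatorname{curl}h$ all have $L^2$ norm $O(\|v\|)$. Expanding the squares in (3) gives the claim. ∎

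Define

$$
E(u)=\|\eta\,du\|^2+\|\sqrt\rho\,Lu\|^2 .
$$

The operators $d-\operatorname{div}$ and $L-i\partial_b$ are bounded on $L^2$, so

$$
\|u\|_X^2\le C\big(E(u)+\|u\|^2\big). \tag{4}
$$

**Lemma 4.** *Let $u\in X$ and $v\in N$, and put $\varepsilon=\|v\|+\|d(u-v)\|$. Then*

$$
\big|a_0(u,2v-u)-E(u)-\langle Mu,u\rangle\big|\le mE(u)+C\varepsilon(\|u\|_X+\varepsilon).
$$

*Proof.* Insert $u'=2v-u$ in (2) and write $du'=du-2d(u-v)$. This gives

$$
\begin{aligned}
a_0(u,2v-u)-E(u)-\langle Mu,u\rangle
&=-2\langle\eta^2du,d(u-v)\rangle-2\langle\rho Lu,Lv\rangle-2\langle Mu,v\rangle\\
&=-2\langle\rho Lu,i\partial_bv\rangle+O(\varepsilon\|u\|_X).
\end{aligned}
$$

Pointwise we have $\sqrt\rho\,|\partial_bv|\le m\eta|\nabla v|$. Therefore

$$
2|\langle\rho Lu,i\partial_bv\rangle|\le 2m\|\sqrt\rho\,Lu\|\,\|\eta\nabla v\|\le m\big(\|\sqrt\rho\,Lu\|^2+\|\eta\nabla v\|^2\big).
$$

Finally, $\|\operatorname{div}v-du\|\le C\varepsilon$. Lemma 3 thus gives $\|v\|_{H^1}\le C(\|u\|_X+\varepsilon)$ and

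$$
\|\eta\nabla v\|^2\le\|\eta\,du\|^2+C\varepsilon(\|u\|_X+\varepsilon).
$$

The three displays prove the lemma. ∎

The two theorems correspond to two choices of $v$. In Theorem 2 the error $\varepsilon$ is absorbed by the damping. In Theorem 1 it is controlled by a compact operator.

## 3. Proof of Theorem 2

Let $U=(u,\psi)\in H$ and $v=Pu$. The field $u-v$ is orthogonal to $\nabla H^1(D)$, which means that $\operatorname{div}(u-v)=0$ and $\nu\cdot(u-v)=0$. Hence $v\in N$, $\operatorname{div}v=\operatorname{div}u$ and $\|v\|\le\|u\|$.

By Lemma 3, $S$ is bounded on $H$. Since $S^2=I$, the operator $R=S-i\lambda\omega I$ has the bounded inverse $(S+i\lambda\omega I)/(1+\lambda^2\omega^2)$.

We have $d(u-v)=\eta^{-2}\nabla p\cdot(u-v)$, so Lemma 4 applies with $\varepsilon\le C\|u\|$. Also $\|2v-u\|=\|u\|$. Thus $\langle Mu,u\rangle$ and the two middle terms of (1), evaluated at $U'=SU$, are $O(\|u\|\|U\|_H)$. It follows that

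$$
\operatorname{Re}a(U,SU)\ge(1-m)E(u)+\tfrac1{4\pi G}\|\psi\|_Y^2-C\|u\|\,\|U\|_H .
$$

By (4) and Young's inequality, there are $\delta,C_0>0$ with

$$
\operatorname{Re}a(U,SU)\ge\delta\|U\|_H^2-C_0\|u\|^2 .
$$

Apart from its damping term, the form $a$ is Hermitian. So $\operatorname{Im}a(U,U)=-\omega\langle\gamma\rho u,u\rangle$, and

$$
\operatorname{Re}a(U,RU)=\operatorname{Re}a(U,SU)+\lambda\omega^2\langle\gamma\rho u,u\rangle\ge\delta\|U\|_H^2
$$

as soon as $\lambda\omega^2\operatorname{ess\,inf}(\gamma\rho)\ge C_0$.

By the Lax–Milgram lemma $R^*A$ is bijective, and hence so is $A$. The bound on $A^{-1}$ follows from $\delta\|U\|_H^2\le\|AU\|_H\|RU\|_H$. ∎

## 4. Proof of Theorem 1

**The decomposition.** By Lemma 3, $N=X\cap\nabla H^1(D)$ is a closed subspace of $X$ on which the $X$ and $H^1$ norms are equivalent. By the solvability theory of the Neumann problem, $\operatorname{div}:N\to L^2$ is injective and its range consists of the functions of mean zero. By Rellich's theorem, $d|_N$ is a compact perturbation of this operator, so it is Fredholm.

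Let $V$ be a closed complement of $\ker(d|_N)$ in $N$. Choose a finite-dimensional space $Z\subset X$ that $d$ maps bijectively onto a complement of $d(N)$ in $d(X)$. Then $d$ maps $V\oplus Z$ bijectively onto $d(X)$, so $X=V\oplus W\oplus Z$.

Now fix any decomposition as in the theorem. Its projections are bounded by the open mapping theorem. Since $T^2=I$, the operator $T^\sigma$ is a bounded bijection whenever $|\sigma|=1$.

**The choice of $\sigma$.** Choose $\alpha\in(\theta,\pi/2)$ with $m<\cos\alpha$, and put $\sigma=e^{-i\alpha\operatorname{sgn}\omega}$.

For almost every $x$ and all $|\xi|=1$, the number $\zeta=\xi^*M(x)\xi$ satisfies $|\zeta|\ge|\omega|\gamma\rho$ and $0<\operatorname{sgn}(\omega)\arg\zeta\le\pi/2+\theta$. Hence

$$
\operatorname{Re}(\sigma\zeta)\ge|\omega|\gamma\rho\,\min\{\cos\alpha,\sin(\alpha-\theta)\}.
$$

So there is $\kappa>0$ with $\operatorname{Re}\big(\sigma\langle Mu,u\rangle\big)\ge\kappa\|u\|^2$ for all $u\in X$.

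**Coercivity.** For $U=(u,\psi)\in H$ put $v=P_Vu$ and $z=P_Zu$, and define

$$
K:H\to F:=L^2(D)^3\times X\times L^2(D),\qquad KU=(v,z,\psi|_D).
$$

This operator is compact. Indeed, $P_Z$ has finite rank, and the other two components are bounded into $H^1(D)$ by Lemma 3 and Poincaré's inequality.

We have $Tu=(2v-u)+2z$ and $d(u-v)=dz$. Thus Lemma 4 applies with $\varepsilon\le C\|KU\|_F$, and $a_0(u,2z)=O(\|KU\|_F\|U\|_H)$. The two middle terms of (1), evaluated at $U'=T^\sigma U$, obey the same bound, because

$$
|\langle\nabla\psi,\rho y\rangle|=|\langle\psi,\operatorname{div}(\rho y)\rangle|\le C\|\psi\|\,\|y\|_X\qquad(y\in X).
$$

Therefore

$$
\begin{aligned}
\operatorname{Re}a(U,T^\sigma U)
&=\operatorname{Re}\big(\sigma a_0(u,2v-u)\big)+\tfrac1{4\pi G}\|\psi\|_Y^2+O(\|KU\|_F\|U\|_H)\\
&\ge(\cos\alpha-m)E(u)+\kappa\|u\|^2+\tfrac1{4\pi G}\|\psi\|_Y^2-C\|KU\|_F\|U\|_H\\
&\ge\delta\|U\|_H^2-C_1\|KU\|_F^2
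\end{aligned}
$$

for some $\delta,C_1>0$, where the last step uses (4) and Young's inequality. So $(T^\sigma)^*A+C_1K^*K$ is coercive, and $K^*K$ is compact. ∎

## 5. Two complements

**The bound $m<1$ cannot be replaced by $m\le1$.** The following is a three-dimensional version of a one-dimensional observation in [1]. Take $c=\rho=\gamma=1$, $p=\phi=0$, $\Omega=0$ and $b=(1,0,0)$, so that $m=1$. Fix $0\ne\chi\in C_c^\infty(D)$ and put $f_k=k^{-2}e^{ikx_1}\chi$ and $U_k=(\nabla f_k,0)$. Integration by parts gives

$$
a(U_k,U')=\big\langle(\partial_2^2+\partial_3^2+2i\omega\partial_1+\omega^2+i\omega)f_k,\operatorname{div}u'\big\rangle-\langle\nabla f_k,\nabla\psi'\rangle .
$$

Hence $\|AU_k\|_H\to0$ as $k\to\infty$, while $\|U_k\|_H\ge\|\Delta f_k\|\to\|\chi\|>0$. So $A$ has no bounded inverse.

**Rough coefficients.** Let $c$ and $\rho$ be merely measurable, with positive lower bounds $\underline c,\underline\rho$ and finite upper bounds. Suppose there are a number $m<1$ and a Lipschitz function $\tilde\eta$ with positive lower bound such that

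$$
\sqrt\rho\,|b|\le m\tilde\eta,\qquad \tilde\eta\le\eta=c\sqrt\rho .
$$

In the proof of Lemma 4, replace $\eta\nabla v$ by $\tilde\eta\nabla v$, apply Lemma 3 with the weight $\tilde\eta$, and use $\|\tilde\eta\operatorname{div}v\|\le\|\eta\operatorname{div}v\|$. This shows that Lemma 4 still holds. Section 3 uses no derivatives of $c$ or $\rho$, so Theorem 2 holds as well.

The choices $\tilde\eta^2=\underline c^2\underline\rho$, $\tilde\eta^2=c^2\underline\rho$ (for Lipschitz $c$) and $\tilde\eta^2=\underline c^2\rho$ (for Lipschitz $\rho$) give well-posedness under each of the low-regularity conditions in the appendix of [1], with $\theta$ replaced by $0$.
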